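\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Large Subgraphs Without Complete $r$-partite $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $F$, let $f(m,F)$ be the largest integer such that every $r$-uniform hypergraph with $m$ edges has an $F$-free subgraph with $f(m,F)$ edges. Conlon, Fox, and Sudakov found the order of $f(m,F)$ for complete bipartite graphs, and for complete $r$-partite $r$-uniform hypergraphs whose classes have equal size. We find it for arbitrary class sizes. In particular, if $2\le s_1\le\cdots\le s_r$, then
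\[f(m,K_{s_1,\ldots,s_r})=\Theta\big(m^{1-1/q}\big),\qquad q=1+s_1+s_1s_2+\cdots+s_1s_2\cdots s_{r-1}.\]
We also determine the dependence on the class sizes up to a factor depending only on $r$, and we show that the $k$-color size-Ramsey number of $K_{s_1,\ldots,s_r}$ has order $k^q$.
\end{abstract}

\section{Introduction}

Let $F$ and $H$ be $r$-uniform hypergraphs, which we call $r$-graphs. We write $\ex(H,F)$ for the size of a largest subgraph of $H$ containing no copy of $F$. This is the \emph{relative Tur\'an number} of $F$ in the \emph{host} $H$, and it is the classical Tur\'an number $\ex(n,F)$ if $H$ is the complete $r$-graph on $n$ vertices. We are interested in the worst host of a given size, that is, in
\[f(m,F):=\min\{\ex(H,F):H\text{ is an $r$-graph with $m$ edges}\}.\]

For $F=C_4$, the problem of estimating $f(m,F)$ goes back to Bollob\'as and Erd\H{o}s; see \cite{CFS2} for its history. Foucaud, Krivelevich, and Perarnau~\cite{FKP} proposed the problem for general graphs $F$, and asked in particular about complete bipartite graphs. An equivalent function is studied under the name \emph{inverse Tur\'an number} \cite{BC,GSTZ}.

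Every $r$-graph has an $r$-partite subgraph with a constant proportion of its edges, so $f(m,F)$ is linear in $m$ unless $F$ is $r$-partite. The basic case is thus the \emph{complete $r$-partite $r$-graph} $K_{s_1,\ldots,s_r}$, which has disjoint classes of sizes $s_1\le\cdots\le s_r$ and whose edges are all sets with one vertex in each class. Conlon, Fox, and Sudakov~\cite{CFS1,CFS2} answered the question of \cite{FKP} by showing that $f(m,K_{s,t})=\Theta(m^{s/(s+1)})$ for $2\le s\le t$. For $r$-graphs they proved
\begin{equation}\label{eq:CFS}
f(m,K_{s,\ldots,s})=\Theta\big(m^{1-1/q}\big),\qquad q=\frac{s^r-1}{s-1}.
\end{equation}
Their argument also applies if only the last class is larger than the others. It does not give matching bounds when $s_1<s_{r-1}$, and to our knowledge these cases have remained open. For example, \eqref{eq:CFS} places $f(m,K_{2,3,3})$ between $\Omega(m^{6/7})$ and $O(m^{12/13})$. Applying the method of \cite{CFS1} to $K_{2,3,3}$ directly raises the lower bound to $\Omega(m^{15/17})$, whereas the true order turns out to be $m^{8/9}$.

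In this paper we settle all of the remaining cases, including those in which some classes have a single vertex. For integers $1\le s_1\le\cdots\le s_r$ with $s_r\ge 2$, define
\begin{equation}\label{eq:q}
a_i:=\prod_{\ell<i}s_\ell\quad(1\le i\le r+1),\qquad q:=\sum_{i\,:\,s_i\ge 2}a_i.
\end{equation}

\begin{thm}\label{thm:main}
Let $r\ge 2$ and $c_r=\frac1{12}(4r)^{-r}$. If $F=K_{s_1,\ldots,s_r}$ and $q$ is as in \eqref{eq:q}, then for all $m\ge e(F)$,
\[c_r\cdot e(F)^{1/q}\,m^{1-1/q}\le f(m,F)\le 16\cdot e(F)^{1/q}\,m^{1-1/q}.\]
\end{thm}

The constants in Theorem~\ref{thm:main} do not depend on the class sizes, so these may grow with $m$. The restriction on $m$ is harmless, since $f(m,F)=m$ for $m<e(F)$. We also point out that the theorem does not rely on any conjecture about $\ex(n,F)$.

The \emph{$k$-color size-Ramsey number} $\hat r_k(F)$ is the least number of edges in an $r$-graph such that every $k$-coloring of its edges has a monochromatic copy of $F$. Size-Ramsey numbers of hypergraphs were first studied by Dudek, La Fleur, Mubayi, and R\"odl~\cite{DLMR}. Theorem~\ref{thm:main} and its proof give the following.

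\begin{cor}\label{cor:ramsey}
With $F$, $q$, and $c_r$ as in Theorem~\ref{thm:main}, for all $k\ge 1$ we have
\[e(F)\cdot(c_rk/q)^q\le \hat r_k(F)\le e(F)\cdot(4k)^q.\]
\end{cor}

Since $q$ does not depend on $s_r$, this shows that for fixed $s_1,\ldots,s_{r-1}$ we have $\hat r_k(F)=\Theta(s_rk^q)$ uniformly in both $k$ and $s_r$.

Finally we consider hosts with maximum degree $\Delta$ and any number of edges. For $s_1\ge 2$, Spiro and Verstra\"ete~\cite{SV} constructed such hosts with
\begin{equation}\label{eq:SV}
\ex(H,K_{s_1,\ldots,s_r})=O\big(\Delta^{-\frac1{q-1}}\big)\cdot e(H).
\end{equation}
They proved that the exponent in \eqref{eq:SV} is best possible if each $s_i$ is sufficiently large in terms of $s_{i-1}$. We use Theorem~\ref{thm:main} to show that, for all class sizes, this exponent is correct to within a factor of $r/(r-1)$.

\begin{thm}\label{thm:degree}
Let $r\ge 2$ and fix $2\le s_1\le\cdots\le s_r$. If $H$ is an $r$-graph with maximum degree at most $\Delta$, then
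\[\ex(H,K_{s_1,\ldots,s_r})=\Omega\big(\Delta^{-\frac{r}{(r-1)q}}\big)\cdot e(H).\]
\end{thm}

Unlike Theorem~\ref{thm:main}, this bound is not tight in general; we return to this in Section~\ref{sec:concluding}.

\subsection{Organization and Notation}

The lower bound in \eqref{eq:CFS} is proved by sampling edges of the host at random and deleting an edge from each copy of $F$ that survives. For unequal classes the host can contain too many copies of $F$ for this to be efficient. We instead project an $r$-partite host onto $j$ of its parts, and use sampling and deletion to avoid $K_{s_1,\ldots,s_j}$ in the projection. Passing to a projection when codegrees are large is an idea from \cite{SV}. The new ingredients are a rule for choosing the projection, given in Section~\ref{sec:proj}, and a weighted count of the copies of $K_{s_1,\ldots,s_j}$ in it, given in Section~\ref{sec:count}. Neither step requires the degrees of the host to be regularized, and so no logarithmic factors are lost. Theorem~\ref{thm:main} and Corollary~\ref{cor:ramsey} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}. We end with some open problems in Section~\ref{sec:concluding}.

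Throughout, $F=K_{s_1,\ldots,s_r}$ and $F_j=K_{s_1,\ldots,s_j}$, so that $F_j$ is a $j$-graph with $a_{j+1}$ edges. A copy of $F_1$ is just a set of $s_1$ vertices, each viewed as an edge. We let $u$ be the number of indices $i$ with $s_i=1$. Thus $0\le u<r$, $a_{u+1}=1$, and $q=a_{u+1}+\cdots+a_r$. Since $(s_i-1)a_i=a_{i+1}-a_i$, for $u<j\le r$ we have
\begin{equation}\label{eq:b}
b_j:=a_{j+1}-1=\sum_{i=u+1}^j(s_i-1)a_i\ge\sum_{i=1}^j(s_i-1)\ge 1.
\end{equation}

Let $H$ be an $r$-partite $r$-graph with parts $V_1,\ldots,V_r$. For a set of vertices $g$, we write $d(g)$ for the number of edges of $H$ containing $g$, so that $d(\emptyset)=e(H)$. For $I\subseteq[r]$ we write $g_I=g\cap\bigcup_{i\in I}V_i$. The \emph{projection} of $H$ to a nonempty set $J\subseteq[r]$ is the $|J|$-graph $H_J$ with edge set $\{e_J:e\in E(H)\}$.

We use two standard facts. First, a random partition of the vertices shows that every $r$-graph with $m$ edges has an $r$-partite subgraph with at least $r!\,r^{-r}m$ edges \cite{EK}. Second, the classes of a complete $j$-partite subgraph of a $j$-partite $j$-graph lie in distinct parts, one class to a part. Indeed, two vertices in the same class lie in edges that agree on their other $j-1$ vertices, while two vertices in different classes lie in a common edge.

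\section{Choosing a Projection}\label{sec:proj}

To illustrate the method, let $F=K_{2,3,3}$ and let $H$ be complete tripartite with parts of sizes $n_1\le n_2\le n_3$ and $m=n_1n_2n_3$ edges. If $n_1\le m^{1/9}$, then the edges through one vertex of $V_1$ form an $F$-free subgraph with at least $m^{8/9}$ edges. Otherwise $H$ has $O(m^3/n_1)=O(m^{26/9})$ copies of $F$, each with $18$ edges. Sampling with probability $cm^{-1/9}$ for a small constant $c$ and then deleting leaves $\Omega(m^{8/9})$ edges. In the first case we have worked in the projection to $\{1\}$, and in the second case in the projection to $\{1,2,3\}$.

In a general host, ratios of degrees play the role of the sizes $n_i$. These ratios vary from edge to edge, and they depend on the order in which the parts are listed. This matters because a copy of $F$ can assign its classes to the parts in any order, and a single projection has to deal with all of these assignments at once.

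For the rest of this section and the next, fix $m\ge e(F)$ and an $r$-partite $r$-graph $H$ with $1\le e(H)\le m$, and put
\[p:=(e(F)/m)^{1/q}\le 1.\]
Let $J\subseteq[r]$ have size $j>u$, and let $g$ be an edge of $H_J$. The \emph{weight} of $g$ is $\mu(g):=d(g)/e(H)$, and the weight $\mu(G)$ of a subgraph $G\subseteq H_J$ is the sum of the weights of its edges. For an ordering $\pi=(\pi_1,\ldots,\pi_j)$ of $J$, define
\[x_i(g,\pi):=\frac{d(g_{\{\pi_1,\ldots,\pi_{i-1}\}})}{d(g_{\{\pi_1,\ldots,\pi_i\}})}\quad(1\le i\le j),\qquad
W(g,\pi):=\prod_{i=1}^j\left(\frac{x_i(g,\pi)}{s_i}\right)^{s_i-1}.\]
Each $x_i(g,\pi)$ is at least $1$, and by telescoping,
\begin{equation}\label{eq:telescope}
\prod_{i=1}^jx_i(g,\pi)=\frac1{\mu(g)}.
\end{equation}
One can think of $W(g,\pi)$ as an estimate for the number of copies of $F_j$ through $g$ whose $i$th class lies in $V_{\pi_i}$. We call $g$ \emph{admissible} if
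\[W(g,\pi)\le p^{-b_j}\quad\text{for every ordering $\pi$ of $J$.}\]
The goal of this section is the following.

\begin{prop}\label{prop:choose}
There is a set $J\subseteq[r]$ with $|J|>u$ such that the admissible edges of $H_J$ have total weight at least $2^{-r}$.
\end{prop}

We need a numerical lemma, which is where the ordering $s_1\le\cdots\le s_r$ comes in.

\begin{lem}\label{lem:abel}
Let $x_1,\ldots,x_r\ge 1$ be real numbers with $x_1\cdots x_r\le m$. Then there is some $j$ with $u<j\le r$ such that
\[\prod_{i=1}^j(x_i/s_i)^{s_i-1}\le p^{-b_j}.\]
\end{lem}

\begin{proof}
For $u<i\le r$ and $u<j\le r$, put
\[y_i=\log(x_i/s_i)-a_i\log(1/p),\qquad T_j=\sum_{i=u+1}^j(s_i-1)y_i.\]
The factors with $i\le u$ in the statement are equal to $1$. So by \eqref{eq:b}, the inequality we want for $j$ is equivalent to $T_j\le 0$. Suppose that $T_j>0$ for every $j>u$. Summation by parts gives
\[\sum_{i=u+1}^ry_i=\sum_{j=u+1}^{r-1}\left(\frac1{s_j-1}-\frac1{s_{j+1}-1}\right)T_j+\frac{T_r}{s_r-1}>0,\]
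because $2\le s_{u+1}\le\cdots\le s_r$. On the other hand, $x_{u+1}\cdots x_r\le m$ and $s_{u+1}\cdots s_r=e(F)$, so
\[\sum_{i=u+1}^ry_i\le\log(m/e(F))-q\log(1/p)=0.\]
This is a contradiction.
\end{proof}

Lemma~\ref{lem:abel} handles one ordering of the parts. To handle all orderings of $J$ together, we apply it to an ordering that maximizes $W$.

\begin{proof}[Proof of Proposition~\ref{prop:choose}]
We first show that for each $e\in E(H)$ there is a set $J$ with $|J|>u$ such that $e_J$ is admissible. Let $\sigma=(\sigma_1,\ldots,\sigma_r)$ be an ordering of $[r]$ for which $W(e,\sigma)$ is as large as possible, and write $x_i=x_i(e,\sigma)$. By \eqref{eq:telescope} we have $x_1\cdots x_r=e(H)\le m$. Let $j$ be given by Lemma~\ref{lem:abel}, and set $J=\{\sigma_1,\ldots,\sigma_j\}$.

Let $\pi$ be any ordering of $J$, and consider the ordering $\sigma'=(\pi_1,\ldots,\pi_j,\sigma_{j+1},\ldots,\sigma_r)$ of $[r]$. For $i\ge j$, the first $i$ entries of $\sigma$ and of $\sigma'$ form the same set. Hence $x_i(e,\sigma')=x_i$ for all $i>j$, and so
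\[W(e_J,\pi)\prod_{i>j}(x_i/s_i)^{s_i-1}=W(e,\sigma')\le W(e,\sigma)=\prod_{i=1}^r(x_i/s_i)^{s_i-1}.\]
Cancelling the common factors gives
\[W(e_J,\pi)\le\prod_{i=1}^j(x_i/s_i)^{s_i-1}\le p^{-b_j}.\]
Thus $e_J$ is admissible.

There are at most $2^r$ choices for $J$, so for one of them $e_J$ is admissible for at least $2^{-r}e(H)$ edges $e\in E(H)$. Each edge $g$ of $H_J$ equals $e_J$ for exactly $\mu(g)\,e(H)$ edges $e$, and the result follows.
\end{proof}

The next lemma explains why it is enough to work in the projection.

\begin{lem}\label{lem:lift}
If $|J|=j$ and $G\subseteq H_J$ is $F_j$-free, then $\ex(H,F)\ge\mu(G)\cdot e(H)$.
\end{lem}

\begin{proof}
Let $H'$ consist of the edges $e$ of $H$ with $e_J\in E(G)$, so that $e(H')=\mu(G)\,e(H)$. Suppose $H'$ contains a copy of $F$. Exactly $j$ of its classes lie in parts indexed by $J$, and these span a complete $j$-partite subgraph of $G$. The $i$th smallest of these $j$ classes has at least $s_i$ vertices. Hence $G$ contains $F_j$, a contradiction.
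\end{proof}

\section{Counting Copies in a Projection}\label{sec:count}

The number of copies of a fixed hypergraph in a host with $m$ edges was studied by Alon~\cite{Alon} for graphs and by Friedgut and Kahn~\cite{FK} in general. We need a weighted estimate that takes the degrees of the host into account. For a copy $K$ of $F_j$ in $H_J$, let $w(K)$ be the smallest weight of an edge of $K$. This is the price of destroying $K$ by a deletion.

\begin{prop}\label{prop:count}
Let $J\subseteq[r]$ have size $j>u$, and let $G\subseteq H_J$ consist of admissible edges. Then
\[\sum_Kw(K)\le j!\,(3/p)^{b_j},\]
where the sum is over all copies $K$ of $F_j$ in $G$.
\end{prop}

\begin{proof}
Fix an ordering $\pi$ of $J$. Let $\mathcal K$ be the set of tuples $K=(A_1,\ldots,A_j)$ with $A_i\subseteq V_{\pi_i}$ and $|A_i|=s_i$ such that every transversal of $A_1,\ldots,A_j$ is an edge of $G$. We identify these tuples with copies of $F_j$, and we write their edges as $g=(g_1,\ldots,g_j)$ with $g_i\in A_i$. Every copy of $F_j$ in $G$ arises in this way for at least one $\pi$, so it suffices to prove
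\begin{equation}\label{eq:onepi}
\sum_{K\in\mathcal K}w(K)\le(3/p)^{b_j}.
\end{equation}

Given $v_1\in V_{\pi_1},\ldots,v_{i-1}\in V_{\pi_{i-1}}$ that lie in a common edge of $H$, define a probability distribution on $V_{\pi_i}$ by
\[\nu(v\mid v_1,\ldots,v_{i-1})=\frac{d(\{v_1,\ldots,v_{i-1},v\})}{d(\{v_1,\ldots,v_{i-1}\})}.\]
Consider the following experiment. For $i=1,\ldots,j$ in turn, draw vertices $v_{i,1},\ldots,v_{i,s_i}$ independently from the distribution $\nu(\,\cdot\mid v_{1,1},\ldots,v_{i-1,1})$. This is well defined, since at each stage the vertices $v_{1,1},\ldots,v_{i-1,1}$ lie in a common edge of $H$.

For $K=(A_1,\ldots,A_j)\in\mathcal K$ and an edge $g$ of $K$, consider the event that $v_{i,1}=g_i$ and $\{v_{i,1},\ldots,v_{i,s_i}\}=A_i$ for all $i$. Its probability is $P(K,g)\prod_i(s_i-1)!$, where
\[P(K,g):=\prod_{i=1}^j\prod_{v\in A_i}\nu(v\mid g_1,\ldots,g_{i-1})>0.\]
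Different pairs $(K,g)$ give disjoint events. Therefore
\begin{equation}\label{eq:disjoint}
\prod_{i=1}^j(s_i-1)!\cdot\sum_{K\in\mathcal K}\sum_{g\in E(K)}P(K,g)\le 1.
\end{equation}

Now fix $K$ and let $g$ be a uniformly random edge of $K$. The coordinates of $g$ are independent and $g_i$ is uniform in $A_i$, so
\[\E\Big[\sum_{v\in A_i}\log\nu(v\mid g_1,\ldots,g_{i-1})\Big]=s_i\,\E\big[\log\nu(g_i\mid g_1,\ldots,g_{i-1})\big]=-s_i\,\E[\log x_i(g,\pi)].\]
Summing over $i$ shows that $P(K,g)$ and $\prod_ix_i(g,\pi)^{-s_i}$ have the same geometric mean over the edges of $K$. By \eqref{eq:telescope} and admissibility, every edge $g$ of $K$ satisfies
\[\prod_{i=1}^jx_i(g,\pi)^{-s_i}=\frac{\mu(g)}{W(g,\pi)\prod_is_i^{s_i-1}}\ge\frac{w(K)\,p^{b_j}}{\prod_is_i^{s_i-1}}.\]
Since $K$ has $s_1\cdots s_j$ edges, the inequality of arithmetic and geometric means gives
\[\sum_{g\in E(K)}P(K,g)\ge s_1\cdots s_j\cdot\frac{w(K)\,p^{b_j}}{\prod_is_i^{s_i-1}}.\]
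Substituting this into \eqref{eq:disjoint}, we obtain
\[\sum_{K\in\mathcal K}w(K)\le p^{-b_j}\prod_{i=1}^j\frac{s_i^{s_i-1}}{s_i!}.\]
Finally, $s^s/s!\le 3^{s-1}$ for all $s\ge 1$, by induction and the inequality $(1+1/s)^s\le 3$. So by \eqref{eq:b} the last product is at most $3^{b_j}$, which proves \eqref{eq:onepi}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ramsey}}\label{sec:main}

The upper bounds come from a very unbalanced complete $r$-partite host. Hosts of this type appear in \cite{CFS1} for equal classes and in \cite{SV} for unequal ones. The argument is the counting method of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} and Erd\H{o}s~\cite{E}. We give the details because we need constants that do not depend on $F$.

\begin{lem}\label{lem:host}
Let $k\ge 1$ be an integer, and let $H$ be the complete $r$-partite $r$-graph with $|V_i|=1$ for $i\le u$ and $|V_i|=s_i(4k)^{a_i}$ for $i>u$. Then $e(H)=e(F)(4k)^q$, and every subgraph of $H$ with at least $e(H)/k$ edges contains $F$.
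\end{lem}

\begin{proof}
The formula for $e(H)$ is immediate. Let $H'\subseteq H$ have at least $e(H)/k$ edges. Given sets $A_\ell\subseteq V_\ell$ for $\ell<i$, let $L_i$ be the set of tuples in $V_i\times\cdots\times V_r$ that form an edge of $H'$ with every element of $A_1\times\cdots\times A_{i-1}$. We show by induction on $i$, for $u<i\le r$, that these sets can be chosen with $|A_\ell|=s_\ell$ so that $L_i$ has density at least $4(4k)^{-a_i}$ in $V_i\times\cdots\times V_r$. For $i=u+1$ the required density is $1/k$, and we take $A_\ell=V_\ell$ for $\ell\le u$.

Suppose the statement holds for some $i$ with $u<i<r$, and write $n=|V_i|$ and $s=s_i\ge 2$. For $z\in V_{i+1}\times\cdots\times V_r$, let $N(z)$ be the number of $v\in V_i$ with $(v,z)\in L_i$. The average of $N(z)$ is at least $4(4k)^{-a_i}n=4s$. Choose $A_i$ uniformly among the $s$-element subsets of $V_i$. The expected density of $L_{i+1}$ is the average of $\binom{N(z)}{s}/\binom ns$, and by convexity this is at least
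\[\binom{4s}{s}\Big/\binom ns\ge(3s/n)^s=3^s(4k)^{-a_{i+1}}\ge 4(4k)^{-a_{i+1}}.\]
So some choice of $A_i$ completes the inductive step.

In the end $|L_r|\ge 4s_r$, and any $s_r$ vertices of $L_r$ together with $A_1,\ldots,A_{r-1}$ span a copy of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\ge e(F)$ and $p=(e(F)/m)^{1/q}$. We must show that $c_r\,pm\le f(m,F)\le 16\,pm$.

For the lower bound, take any $r$-graph with $m$ edges, and let $H$ be an $r$-partite subgraph with $e(H)\ge r!\,r^{-r}m$. Let $J$ be given by Proposition~\ref{prop:choose} and let $j=|J|$. Let $G$ consist of the admissible edges of $H_J$, so that $\mu(G)\ge 2^{-r}$. Retain each edge of $G$ independently with probability
\[\rho=\frac{p}{3\cdot 2^{r+1}\,r!},\]
and then delete an edge of smallest weight from each copy of $F_j$ whose edges were all retained. The resulting $j$-graph $G'$ is $F_j$-free.

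Each copy of $F_j$ has $b_j+1$ edges. By Proposition~\ref{prop:count}, the expected weight of the deleted edges is therefore at most
\[\rho^{b_j+1}\cdot j!\,(3/p)^{b_j}=\rho\cdot j!\,(2^{r+1}r!)^{-b_j}\le 2^{-r-1}\rho,\]
where we used $b_j\ge 1$. The expected weight of the retained edges is at least $2^{-r}\rho$, so some outcome has $\mu(G')\ge 2^{-r-1}\rho$. Lemma~\ref{lem:lift} now gives
\[\ex(H,F)\ge 2^{-r-1}\rho\cdot r!\,r^{-r}m=\frac{pm}{12\,(4r)^r}=c_r\,pm.\]

For the upper bound, if $p>1/4$ then trivially $f(m,F)\le m<4pm$. Otherwise let $k=\lfloor 1/(4p)\rfloor$, so that $k\ge 1/(8p)$. The host of Lemma~\ref{lem:host} then has $m_0\le e(F)p^{-q}=m$ edges. The disjoint union of $\lceil m/m_0\rceil$ copies of this host has between $m$ and $2m$ edges. Applying Lemma~\ref{lem:host} to each copy shows that every $F$-free subgraph of the union has at most $2m/k\le 16pm$ edges. This remains true after we delete edges of the union until exactly $m$ are left.
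\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
In any $k$-coloring of the host of Lemma~\ref{lem:host}, some color has at least a $1/k$ proportion of the edges. This proves the upper bound.

For the lower bound, let $H$ have $m$ edges and suppose that every $k$-coloring of $H$ has a monochromatic copy of $F$. In particular $m\ge e(F)$. Repeatedly remove a largest $F$-free subgraph from $H$ until fewer than $e(F)$ edges remain, and suppose this takes $t$ steps. Let $m_i$ be the number of edges left after $i$ steps, and put $y_i=(m_i/e(F))^{1/q}$. For $i<t$, Theorem~\ref{thm:main} gives $m_{i+1}\le(1-c_r/y_i)m_i$. Since $(1-x)^{1/q}\le 1-x/q$ for $0\le x\le 1$, it follows that
\[y_{i+1}\le y_i-c_r/q.\]
As $y_{t-1}\ge 1$, we obtain $t\le 1+(y_0-1)q/c_r$.

The removed subgraphs and the leftover edges partition $H$ into $t+1$ subgraphs that are $F$-free. Using $q/c_r\ge 2$, we conclude that $k<t+1\le y_0q/c_r$. This rearranges to $m>e(F)(c_rk/q)^q$.
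\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

In this section $F$ is fixed and implicit constants may depend on it. For an edge $e$ of an $r$-partite $r$-graph $H$, write $d_i(e)=d(e\setminus V_i)$. This is the number of edges that agree with $e$ outside $V_i$.

We first transfer Theorem~\ref{thm:main} to hosts in which these codegrees are bounded. For this we use the random homomorphism method, which was developed for graphs in \cite{FKP,PR} and for hypergraphs in \cite{SV}. The only change is that we allow the target to have parts of different sizes.

\begin{lem}\label{lem:hom}
Let $H$ be an $r$-partite $r$-graph, and let $t_1,\ldots,t_r$ be positive integers with $d_i(e)\le t_i$ for all $e\in E(H)$ and all $i$. Then
\[\ex(H,F)=\Omega\big((t_1\cdots t_r)^{-1/q}\big)\cdot e(H).\]
\end{lem}

\begin{proof}
Let $T$ be the complete $r$-partite $r$-graph with parts $U_i$ of size $2rs_it_i$. Then $e(T)\ge e(F)$, so by Theorem~\ref{thm:main} there is an $F$-free subgraph $T'\subseteq T$ with
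\[\delta:=\frac{e(T')}{e(T)}\ge c_r\big((2r)^r\,t_1\cdots t_r\big)^{-1/q}.\]
For every $i$, map each $v\in V_i$ to an independent and uniformly random vertex $\phi(v)\in U_i$. Let $H'$ consist of the edges $e\in E(H)$ such that $\phi(e)\in E(T')$ and $\phi(e)\ne\phi(e')$ for all $e'\in E(H)$ with $|e\cap e'|=r-1$.

We have $\phi(e)\in E(T')$ with probability $\delta$. Conditioned on $\phi(e)$, an edge $e'$ that differs from $e$ only in $V_i$ has $\phi(e')=\phi(e)$ with probability $1/|U_i|$. Since $\sum_it_i/|U_i|\le 1/2$, each edge lies in $H'$ with probability at least $\delta/2$. So some outcome has $e(H')\ge\delta\,e(H)/2$.

Suppose $H'$ contains a copy of $F$. Two vertices in the same class of this copy lie in edges of $H'$ that agree on their other $r-1$ vertices, so they have different images. Vertices in different classes are mapped to different parts of $T$. Thus $\phi$ embeds the copy into $T'$, a contradiction.
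\end{proof}

Next we show that a bound on the maximum degree controls products of codegrees for most edges.

\begin{lem}\label{lem:product}
If $H$ is an $r$-partite $r$-graph with maximum degree at most $\Delta$, then at least half of its edges $e$ satisfy
\begin{equation}\label{eq:product}
\prod_{i\ne j}d_i(e)\le(2r^2)^{r-1}\Delta\quad\text{for all }j\in[r].
\end{equation}
\end{lem}

\begin{proof}
Fix $j$, and fix an ordering $\pi$ of $[r]$ with $\pi_1=j$. With $x_\ell(e,\pi)$ defined as in Section~\ref{sec:proj}, every edge satisfies
\begin{equation}\label{eq:link}
\prod_{\ell=2}^rx_\ell(e,\pi)=d(e_{\{j\}})\le\Delta.
\end{equation}
Let $2\le\ell\le r$ and $i=\pi_\ell$. Group the edges $e$ of $H$ according to the set $g=e\setminus V_i$. All edges in the group of $g$ have $d_i(e)=d(g)$. They also have the same restriction $h=g_{\{\pi_1,\ldots,\pi_{\ell-1}\}}$, and they have distinct vertices in $V_i$. Hence
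\[\sum_{e\supseteq g}\frac{d_i(e)}{x_\ell(e,\pi)}\le d(g)\sum_{v\in V_i}\frac{d(h\cup\{v\})}{d(h)}=d(g).\]
Summing over $g$ gives $\sum_ed_i(e)/x_\ell(e,\pi)\le e(H)$. So at most $e(H)/(2r^2)$ edges have $d_i(e)>2r^2x_\ell(e,\pi)$.

Discard these edges for each of the $r(r-1)$ choices of $j$ and $\ell$. At least half of the edges remain, and by \eqref{eq:link} they all satisfy \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
At the cost of a constant factor we may assume that $H$ is $r$-partite. Let $N$ be the least integer with $2^N\ge 4r^2\Delta^{1/(r-1)}$. For an edge $e$ satisfying \eqref{eq:product}, define its \emph{type} to be the vector $y\in\mathbb Z^r$ such that $2^{N+y_i}$ is the least power of two that is at least $d_i(e)$. By \eqref{eq:product},
\[\prod_{i\ne j}2^{N+y_i}\le(4r^2)^{r-1}\Delta\le 2^{(r-1)N},\]
so $\sum_{i\ne j}y_i\le 0$ for every $j$.

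Put $z(y)=-\sum_iy_i$. The previous inequalities say that the integers $y_j+z(y)$ are all nonnegative, and their sum is $(r-1)z(y)$. Thus $z(y)\ge 0$, and at most $(rz+1)^r$ types $y$ have $z(y)=z$. It follows that
\[\sum_y2^{-z(y)/q}\le B:=\sum_{z\ge 0}(rz+1)^r\,2^{-z/q}<\infty,\]
where the first sum is over all types and $B$ depends only on $F$.

By Lemma~\ref{lem:product}, there is therefore a type $y$ whose edges form a subgraph $H_y$ with
\[e(H_y)\ge 2^{-z(y)/q}\cdot\frac{e(H)}{2B}.\]
Apply Lemma~\ref{lem:hom} to $H_y$ with $t_i=2^{N+y_i}$, so that $t_1\cdots t_r=2^{rN-z(y)}$. This gives
\[\ex(H,F)\ge\ex(H_y,F)=\Omega\big(2^{-(rN-z(y))/q}\big)\cdot 2^{-z(y)/q}\,e(H)=\Omega\big(2^{-rN/q}\big)\cdot e(H).\]
Since $2^N=\Theta(\Delta^{1/(r-1)})$, the theorem follows.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

$\bullet$ In the language of inverse Tur\'an numbers, Theorem~\ref{thm:main} says the following for fixed $F$ with $q>1$. The largest number of edges in an $r$-graph $H$ with $\ex(H,F)<k$ is $\Theta(k^{q/(q-1)})$.

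\medskip\noindent
$\bullet$ The constant $16$ in Theorem~\ref{thm:main} is absolute, but $c_r$ decays with $r$. We lose factors depending on $r$ when we pass to an $r$-partite subgraph, when we commit to a single set $J$, and when we sum over the orderings of $J$. We do not know whether any such loss is necessary.

\begin{prob}
Does Theorem~\ref{thm:main} hold with an absolute constant in place of $c_r$?
\end{prob}

\noindent
$\bullet$ Theorem~\ref{thm:degree} and \eqref{eq:SV} leave a gap between the exponents $\frac{r}{(r-1)q}$ and $\frac1{q-1}$. By \cite{SV}, the second is correct when the class sizes grow quickly enough, and it is correct for all class sizes if $\ex(n,F_j)=\Theta(n^{j-1/a_j})$ for $2\le j\le r$. The proof of Theorem~\ref{thm:degree} is least efficient on hosts whose $r$ codegrees are all comparable. Any improvement must apply in particular to the complete $r$-graph, for which Theorem~\ref{thm:degree} gives $\ex(n,F)=\Omega(n^{r-r/q})$. For equal classes this is the usual deletion bound.

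\begin{prob}
Let $2\le s_1\le\cdots\le s_r$. Does every $r$-graph $H$ with maximum degree at most $\Delta$ satisfy
\[\ex(H,K_{s_1,\ldots,s_r})\ge\Delta^{-\frac1{q-1}-o(1)}\cdot e(H)?\]
\end{prob}

\end{document}
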